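\documentclass{siamltex}

\usepackage{amsfonts, amsmath, amssymb, mathrsfs}

\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Vs}{\mathscr{V}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zt}{\widetilde\zeta}
\newcommand{\zcl}{z_{\rm cl}}
\newcommand{\ze}{z_{\rm e}}

\title{Analytic dependence of the Ursell functions on the pair potential
       beyond the cluster expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We consider classical particles in continuous space with a stable and regular
pair potential. We prove that the thermodynamical limits of all Ursell
functions are holomorphic $L^1$-valued functions of the potential and the
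activity, on an explicit interval of activities which is strictly larger than
the convergence interval of Procacci and Yuhjtman for the Mayer series.

For repulsive potentials we determine the exact interval on which this holds
uniformly in external fields: it ends where the structure factor becomes
unbounded. The end point lies strictly beyond the spectral threshold of
Kondratiev, Kuna, and Ohlerich whenever the latter is finite. No decay of the
Mayer function other than its integrability is required.
\end{abstract}

\begin{AMS}
  {\sc 82B21, 82B05}
\end{AMS}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{ANALYTIC DEPENDENCE OF THE URSELL FUNCTIONS}
{ANALYTIC DEPENDENCE OF THE URSELL FUNCTIONS}

\section{Introduction}
\label{Sec:Introduction}
This paper deals with identical classical particles which interact through a
pair potential and are in grand canonical equilibrium. Their correlations are
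encoded in the Ursell functions. The second of these, the pair correlation
function, is the datum from which potentials are reconstructed in physical
chemistry, so one would like to know how it depends on the potential.
Hanke~\cite{Ha1,Ha2} has shown that its thermodynamical limit is Fr\'echet
differentiable, first in $L^\infty$ and then in $L^1$, provided that the
activity belongs to Ruelle's classical convergence interval.

It is natural to ask whether the activity really has to be small, or whether
differentiability persists for as long as the pair correlation function is
integrable. Power series in the activity are not suited to decide this, as
their convergence can be limited by singularities on the negative axis.
We replace them by a hierarchy of differential inequalities along the positive
axis. Only the first member of this hierarchy can blow up. Consequently, a
uniform $L^1$ bound for the two-point function implies that all Ursell
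functions are analytic in $L^1$.

Attractive forces are included by binding particles into clusters which repel
each other. For every stable and regular potential this gives an explicit range
of activities beyond the best known convergence bound for the Mayer series.
For repulsive potentials we obtain a necessary and sufficient condition, namely
that the structure factor be bounded, uniformly in external fields.

The paper is organized as follows. Section~\ref{Sec:Background} fixes the
assumptions and compares our activity ranges with those in the literature.
Section~\ref{Sec:Cluster} introduces the cluster gas and gives conditions under
which its two-point function is integrable. The higher order correlation
functions are estimated in Section~\ref{Sec:corrfcts}, and the main result
(Theorem~\ref{Thm:main}) is deduced in Section~\ref{Sec:L1}. Finally,
Section~\ref{Sec:repulsive} identifies the optimal range for repulsive
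potentials (Theorem~\ref{Thm:repulsive}).

\section{Background}
\label{Sec:Background}
We fix the dimension $d\geq1$ and the inverse temperature $\beta>0$. A potential
$u$ is \emph{stable} with constant $B\geq0$ if
$\sum_{i<j}u(x_i-x_j)\geq-BN$ for all $N$ and all $x_1,\dots,x_N\in\R^d$. It is
\emph{regular} if the Mayer function $f=e^{-\beta u}-1$ is integrable. With
$u^\pm=\max\{\pm u,0\}$ we put
\[
   c_\pm \,=\, \int_{\R^d}\bigl(1-e^{-\beta u^\pm(x)}\bigr)\rmd x\,.
\]

\begin{assumption}
\label{Ass}
The functions $u:\R^d\to\R\cup\{+\infty\}$ and $p:\R^d\to[0,\infty)$ are even
and Borel measurable, $u$ is regular with $c_+>0$, $u-p$ is stable, and
$\min\{p,1\}$ is integrable.
\end{assumption}

We write $B$ and $B'$ for stability constants of $u$ and $u-p$. The condition
$c_+>0$ only excludes the ideal gas, and $p=0$ is allowed. The
\emph{perturbations} of $u$ form the Banach space $\Vs$ of even measurable
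functions $v:\R^d\to\C$ for which
\[
   \norm{v}_\Vs \,=\, \inf\{\tau\geq0\,:\,|v|\leq\tau p\}
\]
is finite. The setting of \cite{Ha2} is a special case. In the notation of that
paper, take $p=t_0u$ in the core and $p=t_0u^*$ outside. Then $u-p$ is stable by
\cite[Section~2]{Ha2}, and the real radial elements of $\Vs$ are the
perturbations considered there, with an equivalent norm.

External fields are described by position dependent activities. For a bounded
measurable $\zeta:\R^d\to\C$ with bounded support let
\[
   \Xi(\zeta) \,=\, \sum_{N=0}^\infty\frac1{N!}\int
      \prod_{i}\zeta(x_i)\prod_{i<j}e^{-\beta u(x_i-x_j)}
      \rmd x_1\cdots\rmd x_N\,.
\]
If $\Xi(\zeta)\neq0$, then the distribution functions and the Ursell functions
are
\[
   \rho^{(m)}_\zeta
   = \frac{\zeta(x_1)\cdots\zeta(x_m)}{\Xi(\zeta)}\,
     \frac{\delta^m\,\Xi(\zeta)}{\delta\zeta(x_1)\cdots\delta\zeta(x_m)}\,,
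   \qquad
   \omega^{(m)}_\zeta
   = \zeta(x_1)\cdots\zeta(x_m)\,
     \frac{\delta^m\log\Xi(\zeta)}{\delta\zeta(x_1)\cdots\delta\zeta(x_m)}\,.
\]
These are defined at every point if $\delta/\delta\zeta(x)$ is read as the
derivative in the direction of the Dirac measure at $x$. In particular,
$\omega^{(2)}_\zeta(x,y)=\rho^{(2)}_\zeta(x,y)-\rho^{(1)}_\zeta(x)
\rho^{(1)}_\zeta(y)$. An additional argument or index $v$ indicates that $u$ is
replaced by $u+v$. We denote by $\A_z(\Lambda)$ the set of measurable functions
$\zeta$ with $0\leq\zeta\leq z\one_\Lambda$, and by $\A_z$ the union of these
sets over all bounded boxes $\Lambda$.

The main theorem of \cite{Ha2} says that for $\zeta=z\one_\Lambda$ the limit of
$\omega^{(2)}_\zeta(0,\cdot\,)$ as $\Lambda\uparrow\R^3$ is Fr\'echet
differentiable in $L^1(\R^3)$ with respect to the potential, if
\begin{equation}
\label{eq:zHanke}
   z \,<\, \frac{1}{c_\beta\,e^{2\beta B+1}}\,,
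\end{equation}
where $c_\beta\geq\norm f_{L^1}\geq c_++c_-$. For Lennard-Jones type potentials
and the same activities, $L^1$ was replaced by a weighted supremum norm in
\cite{Ha3}; the use of complex potentials and Cauchy's formula goes back to that
paper. Larger ranges are known for analyticity with respect to the activity.
\begin{itemize}
\item[(i)] For stable and regular potentials Procacci and
Yuhjtman~\cite{PY} proved that the Mayer series converges for
$|z|<z_{\rm PY}=e^{-\beta B-1}/(c_++c_-)$.
\item[(ii)] For $u\geq0$ Michelen and Perkins~\cite{MP} reached $e/c_+$, and
refined this with a connective constant in \cite{MP2}. He~\cite{He} carried their
method over to locally stable potentials with a hard core, and raised the
problem of extending it to potentials which are merely stable.
\item[(iii)] For $u\geq0$ let $\kappa=\sup\widehat f\geq0$, where
$\widehat f(\xi)=\int e^{-2\pi\rmi\xi\cdot x}f(x)\rmd x$. Kondratiev, Kuna, and
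Ohlerich~\cite{KKO} established a spectral gap of the birth and death dynamics
for $z<1/\kappa$. G\"obel et al.~\cite{GJMPPS} deduced that the pressure is
analytic below this \emph{spectral threshold} if $f$ decays exponentially.
\end{itemize}

We will prove analyticity in $L^1$, jointly in the potential and the activity,
whenever Assumption~\ref{Ass} holds and
\begin{equation}
\label{eq:ze}
   z \,<\, \ze \,:=\, \frac{1}{\bar c}\,e^{-\beta B-c_-/\bar c}\,,
   \qquad \bar c \,=\, c_-+c_+/e\,.
\end{equation}
Note that
\[
   1 \,<\, \frac{\ze}{z_{\rm PY}}
   \,=\, \frac{c_++c_-}{\bar c}\,e^{1-c_-/\bar c} \,\leq\, e^2\,,
\]
and that $\ze=e/c_+$ for $u\geq0$, $B=0$. Thus \eqref{eq:ze} improves
\eqref{eq:zHanke} and (i) for every potential, and it extends the bound
$e/c_+$ to the class asked for in \cite{He}. For $u\geq0$ we will go up to an
optimal threshold $z_*$, which is strictly larger than $1/\kappa$ if $\kappa>0$,
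and infinite if $\kappa=0$. For orientation, hard spheres in $\R^3$ have
$1/\kappa\approx11.6/c_+$ according to \cite{GJMPPS}, whereas \eqref{eq:zHanke}
stops at $0.37/c_+$.

\section{Cluster representation}
\label{Sec:Cluster}
We split the Boltzmann factor $W=e^{-\beta u}$ into its repulsive part
\[
   V \,=\, \min\{W,1\} \,=:\, 1-g\,, \qquad \int g(x)\rmd x \,=\, c_+\,,
\]
and a remainder, which we treat as a bond. This is in the spirit of Hill's
physical clusters~\cite{Hill} and of the Fortuin--Kasteleyn
representation~\cite{FK}.

A \emph{cluster} is a tuple $\gamma=(x_1,\dots,x_n)$ of size $|\gamma|=n\geq1$,
and we let $\rmd\gamma=\rmd x_1\cdots\rmd x_n/n!$. Points are identified with
clusters of size one, and $\gamma\gamma'$ denotes concatenation. We put
$\zeta^\gamma=\prod_{x\in\gamma}\zeta(x)$,
\[
   V_\gamma(\gamma') \,=\, \prod_{x\in\gamma}\prod_{y\in\gamma'}V(x-y)\,,
   \qquad g_\gamma \,=\, 1-V_\gamma\,,
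\]
and
\[
   w_v(\gamma) \,=\, \sum_{\mathcal C}\,
      \prod_{(i,j)\in\mathcal C}(We^{-\beta v}-V)(x_i-x_j)
      \prod_{(i,j)\notin\mathcal C}V(x_i-x_j)\,,
\]
where $\mathcal C$ runs through the connected graphs on $\{1,\dots,n\}$. The
weight $w=w_0$ is nonnegative. Moreover, $w_v$ is a power series with
nonnegative coefficients in the variables $-v(x_i-x_j)$, hence
\begin{equation}
\label{eq:wv}
   |w_v|\leq w_{-tp}\,, \qquad
   |w_v-w| \,\leq\, \frac{\norm v_\Vs}{t}\,w_{-tp}
   \qquad\text{for } \norm v_\Vs\leq t\leq 1,\ t>0\,.
\end{equation}
Let
\[
   b_n^{(t)} \,=\, \frac1{(n-1)!}\int w_{-tp}(0,x_2,\dots,x_n)
                   \rmd x_2\cdots\rmd x_n\,, \qquad b_n=b_n^{(0)}\,,
\]
and let $\zcl$ be the radius of convergence of $b(z)=\sum_{n\geq1}b_nz^n$. If
$u\geq0$, then $b(z)=z$ and $\zcl=\infty$. Since
$g_\gamma(\gamma')\leq\sum_{x\in\gamma,y\in\gamma'}g(x-y)$, every nonnegative
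sequence $(\alpha_n)$ satisfies
\begin{equation}
\label{eq:basic}
   \int g_\gamma(\gamma')\,\alpha_{|\gamma'|}\,w_{-tp}(\gamma')\rmd\gamma'
   \,\leq\, c_+|\gamma|\sum_{n\geq1}\alpha_nb_n^{(t)}\,.
\end{equation}

\begin{lemma}
\label{Lem:weights}
There holds $b_n\leq e^{\beta Bn}c_-^{n-1}n^{n-1}/n!$. Furthermore, for every
$z<\zcl$ there is $t\in(0,1)$ such that $\sum_n b_n^{(t)}z^n<\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ and $\mathcal H$ be independent random graphs on
$\{1,\dots,n\}$ whose edges are present independently with probabilities
$1-e^{-\beta u^-(x_i-x_j)}$ and $1-e^{-\beta tp(x_i-x_j)}$, respectively. If
$\Pi$ is the probability that $\mathcal G\cup\mathcal H$ is connected, then
\[
   w_{-tp} \,=\, \Pi\,\prod_{i<j}(We^{\beta tp})(x_i-x_j)\,.
\]
A union bound over the $n^{n-2}$ spanning trees shows that the integral of $\Pi$
over $x_2,\dots,x_n$ is at most $n^{n-2}(c_-+c(t))^{n-1}$, where
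$c(t)=\int(1-e^{-\beta tp})\rmd x$. For $t=0$ stability now gives the first
claim.

For the second claim we use
$\prod We^{\beta tp}\leq(\prod W)^{1-t}e^{\beta B'nt}$ and H\"older's inequality
to obtain
\[
   b_n^{(t)} \,\leq\, (b_n')^{1-t}\,C^{nt}\,, \qquad
   b_n' \,=\, \frac1{(n-1)!}\int\Pi\prod_{i<j}W(x_i-x_j)
              \rmd x_2\cdots\rmd x_n\,,
\]
with $C$ independent of $t$ and $n$. To estimate $b_n'$ we sum over the
partitions into components of $\mathcal G$. Each component contributes a factor
$w$, and we drop the factors $V\leq1$ between different components. The
probability that $\mathcal H$ connects the components is bounded by a sum over
all ways of joining them to a tree. We root this tree at the first particle.
Every particle then carries an arbitrary set of subtrees, each attached by an
edge of integral $c(t)$. Induction on the depth of the tree yields
\[
   \sum_n b_n'z_1^n \,\leq\, \sup_j y_j\,, \qquad
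   y_0=0\,,\quad y_{j+1}=b\bigl(z_1e^{c(t)y_j}\bigr)\,.
\]
Fix $z<z_1<z_2<\zcl$. Since $c(t)\to0$ as $t\to0$, we have
$z_1e^{c(t)b(z_2)}\leq z_2$ for small $t$, and then $y_j\leq b(z_2)$ for all $j$.
Therefore $b_n^{(t)}\leq b(z_2)^{1-t}(z_1^{t-1}C^t)^n$, which proves the claim
for sufficiently small $t$.
\end{proof}

For a complex measure $\lambda$ on the set of clusters define the entire
function
\[
   Z(\lambda) \,=\, \sum_{N=0}^\infty\frac1{N!}\int
      \prod_{i<j}V_{\gamma_i}(\gamma_j)\,
      \lambda(\mathrm d\gamma_1)\cdots\lambda(\mathrm d\gamma_N)\,.
\]
Writing $We^{-\beta v}=V+(We^{-\beta v}-V)$ for every pair, expanding, and
collecting connected components we find that
\begin{equation}
\label{eq:XiZ}
   \Xi(\zeta,v) \,=\, Z(\lambda_{\zeta,v})\,, \qquad
   \lambda_{\zeta,v}(\mathrm d\gamma) \,=\, \zeta^\gamma w_v(\gamma)\rmd\gamma\,,
   \qquad \norm v_\Vs\leq1\,.
\end{equation}
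All series converge absolutely because $|w_v(\gamma)|\leq e^{\beta B'|\gamma|}$.
The point of \eqref{eq:XiZ} is that the clusters repel each other, and that
their interaction does not depend on $v$. We abbreviate
$\lambda_\zeta=\lambda_{\zeta,0}$.

Let $\partial_\gamma$ be the derivative in the direction of the Dirac measure at
$\gamma$. Then $\partial_\gamma Z(\lambda)=Z(V_\gamma\lambda)$, and
$V_\gamma\lambda_\zeta=\lambda_{\zeta V_\gamma}$. The Ursell functions of the
cluster gas, without their activity factors, are
\[
   \psi_n(\lambda;\gamma_1,\dots,\gamma_n)
   \,=\, \partial_{\gamma_1}\cdots\partial_{\gamma_n}\log Z(\lambda)\,,
   \qquad n\geq0\,.
\]
The derivative of $\psi_n$ in the direction of a measure $\alpha$ is
$\int\psi_{n+1}(\lambda;\gamma,\cdot\,)\,\alpha(\mathrm d\gamma)$. For
$\lambda\geq0$ the function $\psi_n$, $n\geq1$, is bounded by a constant which
depends only on $n$. For $\zeta\geq0$ we have
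\begin{align}
\nonumber
   k_\zeta(\gamma) \,:=\, \psi_1(\lambda_\zeta;\gamma)
   &\,=\, \Xi(\zeta V_\gamma)/\Xi(\zeta) \,\in\, (0,1]\,,\\
\label{eq:psi2}
   \psi_2(\lambda_\zeta;\gamma,\gamma')
   &\,=\, k_\zeta(\gamma)\bigl(V_\gamma(\gamma')k_{\zeta V_\gamma}(\gamma')
          -k_\zeta(\gamma')\bigr)\,.
\end{align}

As in Meeron's work~\cite{Mee} we connect $\zeta$ with $\zeta V_\gamma$ through
the activities $\zeta_\theta=\zeta(1-\theta g_\gamma)$, $0\leq\theta\leq1$. The
measures $\nu_\theta=-\partial_\theta\lambda_{\zeta_\theta}$ are nonnegative,
and
\begin{equation}
\label{eq:interp}
\begin{aligned}
   \psi_n(\lambda_{\zeta V_\gamma};\cdot\,)-\psi_n(\lambda_\zeta;\cdot\,)
   &\,=\, -\int_0^1\!\!\int\psi_{n+1}(\lambda_{\zeta_\theta};\gamma',\cdot\,)\,
          \nu_\theta(\mathrm d\gamma')\rmd\theta\,,\\
   \int_0^1\nu_\theta\rmd\theta &\,=\, g_\gamma\lambda_\zeta\,.
\end{aligned}
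\end{equation}

Our analysis rests on the following integrability condition for the two-point
function: there is $M<\infty$ such that
\begin{equation}
\label{eq:I}
   \int|\gamma|^2\,\bigl|\psi_2(\lambda_\zeta;x,\gamma)\bigr|\,
       \lambda_\zeta(\mathrm d\gamma) \,\leq\, M
   \qquad\text{for all } \zeta\in\A_z,\ x\in\R^d\,.
\end{equation}
If $u\geq0$, then the left-hand side equals
$\int|\omega^{(2)}_\zeta(x,y)|\rmd y/\zeta(x)$ wherever $\zeta(x)>0$. We give two
sufficient conditions for \eqref{eq:I}. The first one applies the square root
contraction of Michelen and Perkins~\cite{MP} to the cluster gas.

\begin{proposition}
\label{Prop:explicit}
If $0<z<\zcl$ and $c_+zb'(z)<e$, then \eqref{eq:I} holds. Both inequalities
are satisfied for $0<z<\ze$.
\end{proposition}

\begin{proof}
Fix a box $\Lambda$ and a real measurable function $\sigma$ with
$|\sigma(\gamma)|\leq|\gamma|^2$. For $\zeta\in\A_z(\Lambda)$ let
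\[
   \dot k_\zeta(\gamma) \,=\, \int\psi_2(\lambda_\zeta;\gamma,\gamma')\,
      \sigma(\gamma')\lambda_\zeta(\mathrm d\gamma')\,, \qquad
   X \,=\, \sup_{\zeta,\gamma}
      \frac{|\dot k_\zeta(\gamma)|}{\sqrt{|\gamma|\,k_\zeta(\gamma)}}\,.
\]
By \eqref{eq:psi2} $X$ is finite. The case $n=0$ of \eqref{eq:interp} reads
\[
   S \,:=\, -\log k_\zeta(\gamma)
   \,=\, \int_0^1\!\!\int k_{\zeta_\theta}\rmd\nu_\theta\rmd\theta\,.
\]
The same identity is valid when all measures are multiplied by $1+\tau\sigma$
with small $\tau$, and differentiation at $\tau=0$ gives
\[
   \dot k_\zeta(\gamma) \,=\, -k_\zeta(\gamma)\int_0^1\!\!\int
      \bigl(\dot k_{\zeta_\theta}+\sigma k_{\zeta_\theta}\bigr)
      \rmd\nu_\theta\rmd\theta\,.
\]
By the Cauchy--Schwarz inequality,
\[
   \frac{\dot k_\zeta(\gamma)^2}{k_\zeta(\gamma)}
   \,\leq\, Se^{-S}\int\bigl(X|\gamma'|^{1/2}+|\gamma'|^2\bigr)^2
            g_\gamma(\gamma')\,\lambda_\zeta(\mathrm d\gamma')\,.
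\]
Since $Se^{-S}\leq1/e$, Minkowski's inequality and \eqref{eq:basic} yield
\[
   X \,\leq\, \Bigl(\frac{c_+zb'(z)}{e}\Bigr)^{1/2}X
      \,+\, \Bigl(\frac{c_+}{e}\sum_n n^4b_nz^n\Bigr)^{1/2}.
\]
Hence $X$ is bounded independently of $\Lambda$ and $\sigma$. Given $\zeta$ and
$x$, the choice
$\sigma(\gamma)=|\gamma|^2\,{\rm sign}\,\psi_2(\lambda_\zeta;x,\gamma)$ gives
\eqref{eq:I}.

If $z<\ze$, then $ze^{\beta B}=ye^{-c_-y}$ for some $y<1/\bar c$, and $c_-y<1$.
By Lagrange inversion $y=\sum_n(ze^{\beta B})^nc_-^{n-1}n^{n-1}/n!$, and we are
inside the disk of convergence of this series. Lemma~\ref{Lem:weights} therefore
shows that $z<\zcl$ and $zb'(z)\leq y/(1-c_-y)<e/c_+$.
\end{proof}

The second condition only involves the pair correlation function of the
particles. It has the form of the majorant which \cite{Ha2} uses at small
activities.

\begin{proposition}
\label{Prop:envelope}
Let $0<z<\zcl$, and assume that there is $G\in L^1(\R^d)$ with
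\begin{equation}
\label{eq:envelope}
   |\omega^{(2)}_\zeta(x,y)| \,\leq\, \zeta(x)\zeta(y)\,G(x-y)
   \qquad\text{for all } \zeta\in\A_z\,.
\end{equation}
Then \eqref{eq:I} holds.
\end{proposition}

\begin{proof}
We have
$\psi_2(\lambda_\zeta;x,\gamma)=V_x(\gamma)k_\zeta(x\gamma)
-k_\zeta(x)k_\zeta(\gamma)$, and all values of $k_\zeta$ lie in $(0,1]$. Hence
\[
   |\psi_2(\lambda_\zeta;x,\gamma)| \,\leq\, g_x(\gamma)
   + \bigl|\log k_\zeta(x\gamma)-\log k_\zeta(x)-\log k_\zeta(\gamma)\bigr|\,.
\]
The expression inside the modulus is the integral over the unit square of
$\partial_\theta\partial_{\theta'}
\log\Xi\bigl(\zeta(1-\theta g_x)(1-\theta'g_\gamma)\bigr)$. The first functional
derivative of $\log\Xi$ is bounded by $b(z)/z$ according to \eqref{eq:XiZ}, and
the second one by $G$. It follows that
\[
   |\psi_2(\lambda_\zeta;x,\gamma)| \,\leq\, \sum_{y\in\gamma}G_1(x-y)\,,
   \qquad G_1 \,=\, g+b(z)\,g*g+z^2\,g*G*g\,,
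\]
so \eqref{eq:I} holds with $M=\norm{G_1}_{L^1}\sum_nn^2b_nz^n$.
\end{proof}

\section{Higher order correlation functions}
\label{Sec:corrfcts}
In this section we show that \eqref{eq:I} controls all $\psi_n$. Fix
$0<z<\zcl$. By Lemma~\ref{Lem:weights} we can choose $\delta>0$ and $t\in(0,1)$
such that $K_0=\sum_n(ze^{3\delta})^nb_n^{(t)}<\infty$. For a box $\Lambda$ we
define the finite measure
\[
   \mu(\mathrm d\gamma) \,=\, (ze^{2\delta}\one_\Lambda)^\gamma\,
      w_{-tp}(\gamma)\rmd\gamma\,.
\]
With $K=c_+K_0/\delta$ and $L=1/(z\delta)$ it satisfies
\begin{equation}
\label{eq:mu}
   \int g_\gamma(\gamma')\,e^{\delta|\gamma'|}\mu(\mathrm d\gamma')
   \,\leq\, K\delta|\gamma|\,, \qquad
   \lambda_{s\zeta}\leq\mu\,, \qquad
   0\leq\partial_s\lambda_{s\zeta} \leq Le^{-\delta|\gamma|}\mu
\end{equation}
for $\zeta\in\A_1(\Lambda)$ and $0\leq s\leq z$. The quantities to be estimated
are
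\begin{equation}
\label{eq:an}
   a_n(s) \,=\, \frac1{n!}\,\sup_{\zeta\in\A_s(\Lambda)}\,\sup_{\gamma_0}\,
      e^{-\delta|\gamma_0|}\int
      \bigl|\psi_{n+1}(\lambda_\zeta;\gamma_0,\gamma_1,\dots,\gamma_n)\bigr|
      \rmd\mu^{\otimes n}\,, \qquad n\geq1\,.
\end{equation}
They are finite and nondecreasing in $s$. We set $a_0=1$, which is an upper
bound for the right-hand side when $n=0$.

For a set $S$ of indices let $\gamma_S=(\gamma_i)_{i\in S}$ and
$\partial_S=\prod_{i\in S}\partial_{\gamma_i}$. We will differentiate the
identity
\begin{equation}
\label{eq:D}
   \psi_1(\lambda;\gamma) \,=\, e^{D(\lambda;\gamma)}\,, \qquad
   D(\lambda;\gamma) \,=\, \log Z(V_\gamma\lambda)-\log Z(\lambda)\,,
\end{equation}
and for this we note that
\begin{equation}
\label{eq:DS}
   D_S(\gamma) \,:=\, \partial_SD(\lambda;\gamma)
   \,=\, \psi_{|S|}(V_\gamma\lambda;\gamma_S)\prod_{i\in S}V_\gamma(\gamma_i)
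         \,-\, \psi_{|S|}(\lambda;\gamma_S)\,.
\end{equation}
The initial values are bounded by the classical inductive argument for cluster
expansions, cf.~\cite{Uel}.

\begin{lemma}
\label{Lem:initial}
There holds $a_n(0)\leq K^n$ for all $n$.
\end{lemma}

\begin{proof}
Let $\Sigma_J(\gamma)=\sum_{n=0}^J\frac{K^{-n}}{n!}
\int|\psi_{n+1}(0;\gamma,\cdot\,)|\rmd\mu^{\otimes n}$. By \eqref{eq:D},
$\psi_{n+1}(0;\gamma,\cdot\,)$ is the sum of $\prod_{S\in\pi}D_S(\gamma)$ over
all partitions $\pi$ of $\{1,\dots,n\}$. At $\lambda=0$ we have
$|D_S(\gamma)|\leq|\psi_{|S|}(0;\gamma_S)|\sum_{i\in S}g_\gamma(\gamma_i)$. Hence
$\Sigma_J(\gamma)\leq\exp\bigl(K^{-1}\int g_\gamma\Sigma_{J-1}\rmd\mu\bigr)$.
Starting from $\Sigma_0=1$, induction and \eqref{eq:mu} give
$\Sigma_J(\gamma)\leq e^{\delta|\gamma|}$ for all $J$.
\end{proof}

Next we let the activity grow. The resulting evolution equations consist of the
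generator of a jump process and a source term. They can be viewed as backward
equations for the negative fields localization of Chen and Eldan~\cite{CE}; see
\cite{KVZ} for point processes. All we need is the following maximum principle.
It will be applied to seminorms on spaces of bounded kernels which obey
Minkowski's integral inequality.

\begin{lemma}
\label{Lem:max}
For $\zeta\in\A_1(\Lambda)$ and $0\leq s\leq z$ let $\Psi_\zeta(s)$ satisfy
\[
   \partial_s\Psi_\zeta \,=\, \int
      \bigl(\mathcal M_\gamma\Psi_{\zeta V_\gamma}-\Psi_\zeta\bigr)\,
      \nu_{\zeta,s}(\mathrm d\gamma) \,+\, Q_\zeta\,.
\]
Assume that $\norm{\Psi_\zeta(s)}$ and the total masses of the measures
$\nu_{\zeta,s}\geq0$ are uniformly bounded, that
$\norm{\mathcal M_\gamma\Psi}\leq\norm\Psi$, and that
$\norm{Q_\zeta(s)}\leq q(s)$ with $q$ bounded and measurable. Then
$N(s)=\sup_\zeta\norm{\Psi_\zeta(s)}$ satisfies
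$N(s)\leq N(0)+\int_0^sq(s')\rmd s'$.
\end{lemma}

\begin{proof}
The function $N$ is Lipschitz continuous. If $\Theta$ bounds the total masses,
then $\norm{\partial_s\Psi_\zeta+\Theta\Psi_\zeta}\leq\Theta N+q$. Therefore
\[
   e^{\Theta s}N(s) \,\leq\, y(s) \,:=\, N(0)
      +\int_0^se^{\Theta s'}\bigl(\Theta N(s')+q(s')\bigr)\rmd s'\,.
\]
This implies $(e^{-\Theta s}y)'\leq q$, and the claim follows.
\end{proof}

With the formal power series $a=\sum_{n\geq1}a_nr^n$ we associate
\begin{equation}
\label{eq:h}
   h \,=\, \sum_{j\geq1}h_jr^j \,=\, \frac{\ell}{1-\ell}\,, \qquad
   \ell \,=\, K\sum_{j\geq1}(a_j+a_{j-1})r^j \,=\, K\bigl(r+(1+r)a\bigr)\,.
\end{equation}

\begin{lemma}
\label{Lem:hierarchy}
For $n\geq1$ and $0\leq s\leq z$ there holds
\begin{equation}
\label{eq:hierarchy}
   a_n(s) \,\leq\, K^n + L\int_0^s\sum_{j=1}^n(n-j+1)\,a_{n-j+1}(s')\,h_j(s')
      \rmd s'\,.
\end{equation}
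If \eqref{eq:I} holds, then $a_1(z)\leq M_1$ with $M_1$ independent of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\zeta\in\A_1(\Lambda)$ and $\lambda=\lambda_{s\zeta}$. From \eqref{eq:D} we
get $\partial_{\gamma_0}D=e^{-D}\psi_2(\gamma,\gamma_0)$. We apply
$\partial_{\{1,\dots,n\}}$ and multiply by $k=k_{s\zeta}(\gamma)=e^D$. By the
Leibniz rule,
\begin{equation}
\label{eq:Leibniz}
   kD_{\{0,\dots,n\}}(\gamma)
   \,=\, \psi_{n+2}(\gamma,\gamma_0,\dots,\gamma_n)
      +\sum_{I\neq\emptyset}\psi_{n+2-|I|}(\gamma,\gamma_0,\gamma_{I^c})\,
       E_I(\gamma)\,.
\end{equation}
Here $I\subset\{1,\dots,n\}$ has the complement $I^c$, and
$E_I=e^D\partial_Ie^{-D}$ is the sum of $\prod_{S\in\pi}(-D_S)$ over the
partitions $\pi$ of $I$. The derivative of
$\Psi_\zeta(s)=\psi_{n+1}(\lambda_{s\zeta};\cdot\,)$ is the integral of
$\psi_{n+2}$ against $\partial_s\lambda_{s\zeta}$. In view of \eqref{eq:Leibniz}
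and \eqref{eq:DS}, $\Psi_\zeta$ thus satisfies the equation of
Lemma~\ref{Lem:max}, where
$\nu_{\zeta,s}=k_{s\zeta}\,\partial_s\lambda_{s\zeta}$, $\mathcal M_\gamma$ is
multiplication by $\prod_{i=0}^nV_\gamma(\gamma_i)$, and
\begin{equation}
\label{eq:Q}
   Q_\zeta \,=\, -\sum_{I\neq\emptyset}\int
      \psi_{n+2-|I|}(\gamma,\gamma_0,\gamma_{I^c})\,E_I(\gamma)\,
      \partial_s\lambda_{s\zeta}(\mathrm d\gamma)\,.
\end{equation}
We use the norm
$\norm\Psi=\frac1{n!}\sup_{\gamma_0}e^{-\delta|\gamma_0|}
\int|\Psi|\rmd\mu^{\otimes n}$, for which $N(s)=a_n(s)$.

For $|S|=j\geq1$ we have
\[
   |D_S(\gamma)| \,\leq\,
   \bigl|\psi_j(V_\gamma\lambda;\gamma_S)-\psi_j(\lambda;\gamma_S)\bigr|
   + |\psi_j(\lambda;\gamma_S)|\sum_{i\in S}g_\gamma(\gamma_i)\,.
\]
We estimate the first term with \eqref{eq:interp}. In the second one we let
$\gamma_i$ play the role of $\gamma_0$ in \eqref{eq:an}. Together with
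\eqref{eq:mu} this gives
\begin{equation}
\label{eq:DSbound}
   \frac1{j!}\int|D_S(\gamma)|\rmd\mu^{\otimes j}
   \,\leq\, K\delta|\gamma|\,\bigl(a_j(s)+a_{j-1}(s)\bigr)\,.
\end{equation}
Consequently, for $|I|=j$, $\frac1{j!}\int|E_I(\gamma)|\rmd\mu^{\otimes j}$ is at
most the coefficient of $r^j$ in $e^{\delta|\gamma|\ell}-1$. Because
$x^i/i!\leq e^x$ for $x\geq0$, this coefficient is bounded by
$e^{\delta|\gamma|}h_j$. The last inequality in \eqref{eq:mu} now yields
\[
   \norm{Q_\zeta} \,\leq\, \frac{L}{n!}\sum_{j=1}^n\binom nj\,
      j!\,h_j\,(n-j+1)!\,a_{n-j+1}\,,
\]
and \eqref{eq:hierarchy} follows from Lemmas~\ref{Lem:initial} and
\ref{Lem:max}.

Now assume \eqref{eq:I}. For $\gamma_0=(x_1,\dots,x_m)$ let
$\zeta_i=s\zeta V_{x_1}\cdots V_{x_i}$. By \eqref{eq:psi2},
\[
   \psi_2(\lambda;\gamma_0,\cdot\,)\,\lambda
   \,=\, k_{\zeta_0}(\gamma_0)
         \bigl(k_{\zeta_m}\lambda_{\zeta_m}-k_{\zeta_0}\lambda_{\zeta_0}\bigr)
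   \,=\, \sum_{i=1}^m\frac{k_{\zeta_0}(\gamma_0)}{k_{\zeta_{i-1}}(x_i)}\,
         \psi_2(\lambda_{\zeta_{i-1}};x_i,\cdot\,)\,\lambda_{\zeta_{i-1}}\,.
\]
The quotients are at most one, since
$k_{\zeta_0}(\gamma_0)=\prod_ik_{\zeta_{i-1}}(x_i)$. Hence
$\int|\gamma|^2|\psi_2(\lambda;\gamma_0,\gamma)|\lambda(\mathrm d\gamma)
\leq M|\gamma_0|$. For $n=1$ we insert this, \eqref{eq:DSbound}, and
$\partial_s\lambda_{s\zeta}=|\gamma|\lambda/s$ into \eqref{eq:Q}, and find that
$\norm{Q_\zeta}\leq MK(1+a_1)/s$. In combination with the previous bound we
arrive at
\[
   a_1(s) \,\leq\, K + K\int_0^s\min\{La_1(s'),M/s'\}\,\bigl(1+a_1(s')\bigr)
      \rmd s'\,.
\]
The first alternative bounds $a_1$ on some interval $[0,s_0]$ with $s_0>0$
independent of $\Lambda$. The second one and Gronwall's inequality bound it on
$[s_0,z]$.
\end{proof}

The inequalities \eqref{eq:hierarchy} resemble the Burgers equation. We solve
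them with a shrinking radius of convergence, in the way one proves that
solutions of fluid equations stay analytic while their gradients are
controlled, cf.~\cite{BB}.

\begin{proposition}
\label{Prop:an}
If $0<z<\zcl$ and \eqref{eq:I} holds, then there is $A\geq1$, independent of
$\Lambda$, such that $a_n(z)\leq A^n$ for all $n$.
\end{proposition}

\begin{proof}
Let $\bar a_0=1$ and $\bar a_1=M_1$. For $n\geq2$ define $\bar a_n$ by requiring
equality in \eqref{eq:hierarchy}. The $n$th equation is affine in $\bar a_n$,
with coefficients that are polynomials in $\bar a_1,\dots,\bar a_{n-1}$ with
nonnegative coefficients. Hence $\bar a_n$ exists on $[0,z]$ and does not depend
on $\Lambda$, and $a_n\leq\bar a_n$ by induction and Gronwall's inequality.

Fix $J\geq2$ and let $\Phi(s,r)=\sum_{n=2}^J\bar a_n(s)r^n$. Define $\ell$ and
$h$ by \eqref{eq:h} with $a=M_1r+\Phi$. The sum in \eqref{eq:hierarchy} is the
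coefficient of $r^n$ in $h\,\partial_ra$, and all coefficients are nonnegative.
Therefore, as long as $\ell<1$,
\[
   \partial_s\Phi \,\leq\, L\bigl(h\,\partial_r\Phi+M_1(h-h_1r)\bigr)\,,
   \qquad h_1=K(1+M_1)\,.
\]
There are constants $r_1,C_1>0$, depending only on $K$ and $M_1$, such that
$\Phi\leq r\leq r_1$ implies $\ell\leq1/2$, $h\leq C_1r$, and
$h-h_1r\leq C_1(r^2+\Phi)$. Since $\Phi\leq r\partial_r\Phi$, we obtain
\[
   \partial_s\Phi \,\leq\, C_2\,(r\partial_r\Phi+r^2)
   \qquad\text{if } \Phi\leq r\leq r_1\,,
\]
with $C_2$ independent of $J$. Let $r(s)=r_0e^{-C_2s}$, where
$r_0\leq\min\{r_1,1/(2K)\}$ is so small that $(2K^2+1)r_0^2<r(z)$. Initially
$\Phi(0,r_0)\leq2K^2r_0^2$. As long as $\Phi(s,r(s))\leq r(s)$, the derivative of
$\Phi(s,r(s))$ is at most $C_2r(s)^2$, and so
$\Phi(s,r(s))\leq(2K^2+1)r_0^2<r(z)$. By continuity this inequality persists up
to $s=z$. As $J$ was arbitrary, $\bar a_n(z)\leq r(z)^{1-n}$ for all $n\geq2$.
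\end{proof}

\section{Analyticity of the Ursell functions in $\boldsymbol{L^1}$}
\label{Sec:L1}
We can now prove our main result. For $m=1$ the space $L^1((\R^d)^{m-1})$ is to
be read as $\C$.

\begin{theorem}
\label{Thm:main}
Let Assumption~\ref{Ass} hold, and let $z>0$ satisfy one of the following
conditions:
\begin{itemize}
\item[{\rm(a)}] $z<\ze$;
\item[{\rm(b)}] $z<\zcl$, and the pair correlation function obeys
\eqref{eq:envelope};
\item[{\rm(c)}] $z<\zcl$, and \eqref{eq:I} holds.
\end{itemize}
Then there exist $\eps,C>0$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] Let $\norm v_\Vs\leq\eps$, and let $\zt$ be a complex activity
with bounded support such that $|\zt-\zeta|\leq\eps$ for some $\zeta\in\A_z$.
Then $\Xi(\zt,v)\neq0$, and for all $m\geq1$ and $x_1\in\R^d$,
\begin{equation}
\label{eq:main}
   \bigl\|\omega^{(m)}_{\zt,v}(x_1,\cdot\,)\bigr\|_{L^1((\R^d)^{m-1})}
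   \,\leq\, m!\,C^m\,|\zt(x_1)|\,.
\end{equation}
\item[{\rm(ii)}] Let
$\mathcal D=\{\tilde z\in\C:{\rm dist}(\tilde z,[0,z])<\eps\}$ and
$\mathcal B=\{v\in\Vs:\norm v_\Vs<\eps\}$. As the cubes $\Lambda$ centered at the
origin increase to $\R^d$, the functions
$\omega^{(m)}_{\tilde z\one_\Lambda,v}(0,\cdot\,)$ converge in
$L^1((\R^d)^{m-1})$, uniformly in $v\in\mathcal B$ and locally uniformly in
$\tilde z\in\mathcal D$. The limit is a bounded holomorphic map
\[
   \omega^{(m)}\,:\ \mathcal D\times\mathcal B \,\to\, L^1\bigl((\R^d)^{m-1}\bigr)\,.
\]
Likewise, $|\Lambda|^{-1}\log\Xi(\tilde z\one_\Lambda,v)$ converges to a
holomorphic function on $\mathcal D\times\mathcal B$.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions~\ref{Prop:explicit} and \ref{Prop:envelope} it suffices to treat
case (c). We keep the notation of Section~\ref{Sec:corrfcts}, with a box
$\Lambda$ which contains the supports of $\zeta$ and $\zt$, and choose $\eps$
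such that
\[
   \eps\leq t\,, \qquad z+\eps\leq ze^\delta\,, \qquad
   \eps\,(1/t+L)\leq1/(2A)\,.
\]
Let $\widetilde\lambda=\lambda_{\zt,v}$ and
$\alpha=\widetilde\lambda-\lambda_\zeta$. By \eqref{eq:wv} and the inequality
$|\zt^\gamma-\zeta^\gamma|\leq\eps|\gamma|(ze^\delta)^{|\gamma|}/z$ we have
\begin{equation}
\label{eq:alpha}
   |\alpha| \,\leq\, \mu/(2A)\,, \qquad
   |\widetilde\lambda| \,\leq\, e^{-\delta|\gamma|}\mu\,.
\end{equation}
According to Proposition~\ref{Prop:an}, the $n$th Taylor coefficient of
$\tau\mapsto\log Z(\lambda_\zeta+\tau\alpha)$ at $\tau=0$ is bounded by
$2^{-n}\int e^{\delta|\gamma|}\rmd\mu$ for $n\geq1$. The Taylor series thus
converges for $|\tau|<2$, and by the identity theorem its exponential equals
$Z(\lambda_\zeta+\tau\alpha)$. So this function has no zeros for $|\tau|<2$, and
in particular $\Xi(\zt,v)\neq0$. Expanding $\psi_l(\lambda_\zeta+\tau\alpha)$ in
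the same way we obtain
\begin{equation}
\label{eq:psil}
   \frac{e^{-\delta|\gamma_0|}}{(l-1)!}\int
      |\psi_l(\widetilde\lambda;\gamma_0,\cdot\,)|\rmd\mu^{\otimes(l-1)}
   \,\leq\, \sum_{n\geq0}\binom{l-1+n}{n}\frac{A^{l-1}}{2^n}
   \,\leq\, (2A)^l\,.
\end{equation}

The chain rule, applied to \eqref{eq:XiZ}, gives
\[
   \omega^{(m)}_{\zt,v}(x_1,\dots,x_m) \,=\, \sum_\pi\int
      \psi_{|\pi|}\bigl(\widetilde\lambda;(x_S\xi_S)_{S\in\pi}\bigr)
      \prod_{S\in\pi}\zt^{\,x_S\xi_S}\,w_v(x_S\xi_S)\rmd\xi_S\,,
\]
where $\pi$ runs through the partitions of $\{1,\dots,m\}$, and each $\xi_S$ is a
cluster or empty. We take absolute values and integrate over $x_2,\dots,x_m$.
For a block $S\not\ni1$ of size $j$, integration over $x_S$ and $\xi_S$ amounts
to integration over $\gamma=x_S\xi_S$ with the additional factor
\[
   |\gamma|(|\gamma|-1)\cdots(|\gamma|-j+1)
   \,\leq\, j!\,\delta^{-j}e^{\delta|\gamma|}\,.
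\]
By \eqref{eq:alpha} the resulting measure is at most $j!\,\delta^{-j}\mu$. We can
therefore use \eqref{eq:psil}, with $\gamma_0$ the cluster which contains $x_1$.
If the corresponding block has size $j$, then the remaining integration
contributes at most
\[
   \frac{|\zt(x_1)|}{z}\sum_n n^{j-1}(ze^{2\delta})^nb_n^{(t)}
   \,\leq\, \frac{|\zt(x_1)|}{z}\,j!\,\delta^{1-j}K_0\,.
\]
Since $\sum_\pi(|\pi|-1)!\prod_{S\in\pi}|S|!\leq m!\,2^{m-1}$, this proves
\eqref{eq:main}.

We turn to (ii). By the stability of $u-p$, the series for $\Xi$ and
$\Xi\rho^{(m)}$ converge locally uniformly in $\tilde z$, and uniformly in
$v\in\mathcal B$ and in the coordinates. Together with (i) this shows that
$\tilde z\mapsto\omega^{(m)}_{\tilde z\one_\Lambda,\,\cdot}(0,\cdot\,)$ is a
holomorphic function on $\mathcal D$ with values in the Banach space of bounded
holomorphic maps $\mathcal B\to L^1$. It is bounded independently of $\Lambda$.
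Its Taylor coefficients at $\tilde z=0$ are finite sums of integrals over
connected Mayer graphs~\cite{Rue}, with bonds
\[
   |e^{-\beta(u+v)}-1| \,\leq\, |f|+e^{2\beta B'}(1-e^{-\beta p})
   \,\in\, L^1\cap L^\infty\,.
\]
By dominated convergence each coefficient converges in $L^1$ as
$\Lambda\uparrow\R^d$, uniformly in $v$. Hence the functions converge uniformly
near $\tilde z=0$, and by Vitali's theorem locally uniformly on $\mathcal D$. The
same argument applies to $|\Lambda|^{-1}\log\Xi$, which vanishes at $\tilde z=0$
and has a bounded derivative with respect to $\tilde z$ by \eqref{eq:main} with
$m=1$.
\end{proof}

By Cauchy's formula the thermodynamical limits have Fr\'echet derivatives of all
orders with respect to the potential, and these are the limits, in operator norm,
of the finite volume derivatives. The main theorem of \cite{Ha2} is the statement
about the first derivative of $\omega^{(2)}$ on the subinterval
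\eqref{eq:zHanke}.

\section{The optimal range for repulsive potentials}
\label{Sec:repulsive}
From now on $u\geq0$; the perturbations may still be attractive. Then $f=-g$,
$\zcl=\infty$, and $\lambda_\zeta=\zeta\rmd x$ is concentrated on clusters of
size one. By \eqref{eq:interp},
\begin{equation}
\label{eq:klower}
   \rho^{(1)}_\zeta=\zeta k_\zeta\,, \qquad
   e^{-zc_+}\leq k_\zeta(x)\leq1 \qquad\text{for } \zeta\in\A_z\,.
\end{equation}
Let $\mathcal S(z)\in[0,\infty]$ be the smallest constant such that
\begin{equation}
\label{eq:S}
   \int\phi^2\rho^{(1)}_\zeta\rmd x
   +\iint\phi(x)\phi(y)\,\omega^{(2)}_\zeta(x,y)\rmd x\rmd y
   \,\leq\, \mathcal S(z)\int\phi^2\rho^{(1)}_\zeta\rmd x
\end{equation}
for all $\zeta\in\A_z$ and all bounded real $\phi$. The left-hand side is the
variance of $\sum_i\phi(x_i)$. For a homogeneous state the best constant in such
an inequality is the supremum of the \emph{structure factor}. We define
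\[
   z_* \,=\, \sup\{z>0\,:\,\mathcal S(z)<\infty\}\,.
\]
Finiteness of $\mathcal S(z)$ is a form of what is called spectral independence
in the literature on sampling, cf.~\cite{KVZ}. For spin systems on graphs, Shao
and Shi~\cite{SS} have recently derived the absence of zeros from a related
condition, which is formulated in terms of couplings.

For $\zeta\in\A_1(\Lambda)$ let $T_\zeta(s)$ be the selfadjoint operator on
$L^2(\R^d)$ with kernel
$\sqrt{\zeta(x)}\,\psi_2(\lambda_{s\zeta};x,y)\sqrt{\zeta(y)}$. Functions such as
$k=k_{s\zeta}$ act by multiplication, and $\norm\cdot$ denotes the $L^2$ norm or
the associated operator norm. The identities \eqref{eq:psi2} and \eqref{eq:Q}
with $n=1$ become
\begin{equation}
\label{eq:Riccati}
   \partial_sk=\Lop k\,, \qquad \partial_sT=\Lop T+Tk^{-1}T\,, \qquad
   T_\zeta(0)\phi=\sqrt\zeta\,f*(\sqrt\zeta\phi)\,,
\end{equation}
where
\[
   (\Lop T)_\zeta \,=\, \int\zeta(y)k_{s\zeta}(y)
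      \bigl(V_y^{1/2}T_{\zeta V_y}V_y^{1/2}-T_\zeta\bigr)\rmd y\,.
\]
For the activity $s\zeta$ the left-hand side of \eqref{eq:S} equals
\begin{equation}
\label{eq:variance}
   s\,\bigl\langle\sqrt\zeta\phi,(k+sT)\sqrt\zeta\phi\bigr\rangle\,.
\end{equation}
Finally, by Lemma~\ref{Lem:initial} (with $p=0$) and Schur's test, $k$ and $T$
are holomorphic and bounded in a disk $|s|\leq s_0$, uniformly in $\zeta$ and
$\Lambda$.

Our first task is to pass from the $L^2$ bound \eqref{eq:S} to the $L^1$ bound
\eqref{eq:I}. This is a nonlinear analogue of Wiener's lemma, and the commutator
estimate below is inspired by Sj\"ostrand's proof of the latter~\cite{Sj}.

\begin{proposition}
\label{Prop:Wiener}
If $u\geq0$ and $\mathcal S(z)<\infty$, then \eqref{eq:I} holds.
\end{proposition}

\begin{proof}
All constants in this proof are independent of $\Lambda$. As variances are
nonnegative, \eqref{eq:S} and \eqref{eq:variance} give
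$-1/s\leq T_\zeta(s)\leq\mathcal S(z)/s$. In combination with the bound for
$s\leq s_0$ we obtain $\norm{T_\zeta(s)}\leq M_2$ for all $s\in[0,z]$.

We partition $\R^d$ into a grid of cubes of side length $R$, with indicator
functions $\one_j$, and introduce the submultiplicative norm
\[
   \norm T_R \,=\, \sup_j\sum_i\norm{\one_iT\one_j}\,.
\]
Let $T^\xi$ be the operator with kernel $e^{2\pi\rmi\xi\cdot(x-y)/R}\,T(x,y)$.
The map $T\mapsto T^\xi$ is conjugation with a unimodular function. It is thus
multiplicative, preserves both norms, and fixes multiplication operators. With
the Fej\'er probability density $\eta$, whose Fourier transform is
$\prod_{i}\max\{1-|x^{(i)}|,0\}$, we define the seminorm
\[
   [T] \,=\, \int\norm{T^\xi-T}_R\,\eta(\xi)\rmd\xi\,.
\]
The operator $\int T^\xi\eta(\xi)\rmd\xi$ has norm at most $\norm T$ and only
couples neighboring cubes. Hence
\[
   \norm T_R \,\leq\, 3^d\norm T+[T]\,, \qquad
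   [Tk^{-1}T] \,\leq\, 2e^{zc_+}\norm T_R\,[T]\,,
\]
where we have used \eqref{eq:klower} for the second inequality. Moreover,
$[V_y^{1/2}TV_y^{1/2}]\leq[T]$. By Lemma~\ref{Lem:max} the function
$N(s)=\sup_\zeta[T_\zeta(s)]$ therefore satisfies
\[
   N(s) \,\leq\, N(0)+2e^{zc_+}\int_0^s\bigl(3^dM_2+N(s')\bigr)N(s')\rmd s'\,.
\]
Translations have $\norm\cdot_R$-norm at most $2^d$, so that
\[
   N(0) \,\leq\, 2^d\iint g(x)\,\bigl|e^{2\pi\rmi\xi\cdot x/R}-1\bigr|\,
      \eta(\xi)\rmd x\rmd\xi \,\longrightarrow\, 0\,, \qquad R\to\infty\,.
\]
We fix $R$ so large that $N(0)\exp\bigl(2ze^{zc_+}(3^dM_2+1)\bigr)<1$. Then
$N\leq1$ on $[0,z]$ by Gronwall's inequality and continuity, and thus
\begin{equation}
\label{eq:TR}
   \norm{T_\zeta(z)}_R \,\leq\, 3^dM_2+1\,, \qquad \zeta\in\A_1(\Lambda)\,.
\end{equation}

It remains to bound the finite number
\[
   Y \,=\, \sup_{\zeta\in\A_z(\Lambda)}\,\sup_x
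      \int\zeta(y)\,|\psi_2(\lambda_\zeta;x,y)|\rmd y\,.
\]
By \eqref{eq:psi2} the integrand is at most
$|\rho^{(1)}_{\zeta V_x}(y)-\rho^{(1)}_\zeta(y)|$. Along
$\zeta_\theta=\zeta(1-\theta g_x)$ we have
\[
   -\partial_\theta\rho^{(1)}_{\zeta_\theta}(y)
   \,=\, (\zeta g_xk_{\zeta_\theta})(y)+\zeta_\theta(y)\int
      \psi_2(\lambda_{\zeta_\theta};y,y')\,(\zeta g_x)(y')\rmd y'\,.
\]
The first term has $L^1$ norm at most $zc_+$. Let $\Omega$ be a ball around $x$,
with a radius independent of $x$, such that
$z\int_{\R^d\setminus\Omega}g_x\leq1/2$. The points $y'\notin\Omega$ contribute
at most $Y/2$ to the $L^1$ norm of the second term. Since
$\zeta_\theta\geq(1-\theta)\zeta$, we can write
$\zeta g_x\one_\Omega=\sqrt{\zeta_\theta}\,\phi$ with
$|\phi|\leq(z/(1-\theta))^{1/2}\one_\Omega$. The contribution of $y'\in\Omega$ is
then $z\sqrt{\zeta_\theta}\,T_{\zeta_\theta/z}(z)\phi$, and by \eqref{eq:TR} its
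$L^1$ norm is at most
\[
   z^{3/2}R^{d/2}(3^dM_2+1)\sum_j\norm{\one_j\phi}
   \,\leq\, C(1-\theta)^{-1/2}\,.
\]
Integration over $\theta$ gives $Y\leq zc_++Y/2+2C$, and \eqref{eq:I} follows.
\end{proof}

To locate $z_*$ we use a comparison principle for the Riccati equation
\eqref{eq:Riccati}, similar to the trickle-down arguments of \cite{AKV}.

\begin{lemma}
\label{Lem:comparison}
Let $s_1,\vartheta_1\geq0$, and assume that
$T_\zeta(s_1)\leq\vartheta_1k_{s_1\zeta}$ for all $\zeta\in\A_1$. Then
$z_*\geq s_1+1/\vartheta_1$.
\end{lemma}

\begin{proof}
Let $s_1<z<s_1+1/\vartheta_1$, and let
$\vartheta(s)=\vartheta_1/(1-\vartheta_1(s-s_1))$, so that
$\vartheta'=\vartheta^2$. By \eqref{eq:Riccati} the operators $P=\vartheta k-T$
satisfy
\begin{equation}
\label{eq:P}
   \partial_sP \,=\, \Lop P+2\vartheta P-Pk^{-1}P\,.
\end{equation}
Fix $\Lambda$, and let $N(s)\geq0$ be the smallest number with
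$P_\zeta(s)\geq-N(s)$ for all $\zeta\in\A_1(\Lambda)$. This is a continuous
function with $N(s_1)=0$. On $[s_1,z]$ we have
$Pk^{-1}P\leq e^{zc_+}P^2\leq C(P+2N)$, where constants may now depend on
$\Lambda$. For sufficiently large $\Theta$ it follows that
$\partial_sP+\Theta P\geq-C'N$. Hence
$e^{\Theta s}N(s)\leq C'\int_{s_1}^se^{\Theta s'}N(s')\rmd s'$, and $N$ vanishes
identically. Thus $T\leq\vartheta k$ at $s=z$, and \eqref{eq:variance} shows that
$\mathcal S(z)\leq1+z\vartheta(z)$.
\end{proof}

Since $T_\zeta(0)\leq\kappa$, we can take $s_1=0$ and $\vartheta_1=\kappa$. This
gives $z_*\geq1/\kappa$, which is the bound suggested by the spectral gap
of \cite{KKO}. We show next that it is never attained, unless it is infinite.

\begin{proposition}
\label{Prop:beyond}
If $u\geq0$ and $\kappa>0$, then $z_*>1/\kappa$.
\end{proposition}

\begin{proof}
Let $\vartheta(s)=\kappa/(1-\kappa s)$ and $P=\vartheta k-T$. For
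$\zeta\in\A_1$ and real $\phi$ with $\norm\phi=1$, analyticity near $s=0$ gives
\begin{equation}
\label{eq:Taylor}
   \langle\phi,P_\zeta(s)\phi\rangle \,=\, p_0+sp_1+O(s^2)\,, \qquad
   p_0,\,p_1=O(1)\,.
\end{equation}
Here and below all constants are independent of $\zeta$ and $\phi$. Let
$\chi=\sqrt\zeta\phi$, and let $H\geq0$ be the operator
$H\chi=\kappa\chi-f*\chi$. Then
\[
   p_0 \,=\, \kappa\int(1-\zeta)\phi^2\rmd x+\langle\chi,H\chi\rangle\,.
\]
Both terms are nonnegative, so $\norm{(1-\zeta)\phi}$, $\norm{H\chi}$, and
$\norm{P_\zeta(0)\phi}$ are $O(\sqrt{p_0})$. Furthermore,
\begin{align*}
   \bigl\langle\phi,V_y^{1/2}P_{\zeta V_y}(0)V_y^{1/2}\phi\bigr\rangle
   &\,=\, \kappa\int V_y(1-\zeta V_y)\phi^2\rmd x
          +\langle V_y\chi,HV_y\chi\rangle\\
   &\,\geq\, p_0-\kappa\int g_y(1-\zeta)\phi^2\rmd x
          -2\langle g_y\chi,H\chi\rangle+\langle g_y\chi,Hg_y\chi\rangle\,.
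\end{align*}
We insert this into \eqref{eq:P} at $s=0$ and use $\int g_y(x)\rmd y=c_+$ to
obtain
\[
   p_1 \,\geq\, \int\zeta(y)\langle g_y\chi,Hg_y\chi\rangle\rmd y
      \,-\, C\sqrt{p_0}\,.
\]
By Plancherel's theorem the integral equals
\[
   \int\bigl(\kappa-\widehat f(\xi)\bigr)\,
      \bigl\|\sqrt\zeta\,(g^\xi*\chi)\bigr\|^2\rmd\xi\,, \qquad
   g^\xi(x)=g(x)\,e^{2\pi\rmi\xi\cdot x}\,.
\]
As $\widehat f(0)=-c_+<0$, there is a ball $\Omega$ around the origin on which
$\widehat f\leq0$ and $\norm{g^\xi-g}_{L^1}\leq\kappa/4$. For $\xi\in\Omega$ the
identity $g*\chi=H\chi-\kappa\chi$ yields
\[
   \bigl\|\sqrt\zeta\,(g^\xi*\chi)\bigr\|
   \,\geq\, \kappa\norm{\zeta\phi}-\norm{H\chi}-\kappa/4
   \,\geq\, 3\kappa/4-C\sqrt{p_0}\,.
\]
Consequently there is $\eps_0>0$ such that $p_0\leq\eps_0$ implies
$p_1\geq|\Omega|\kappa^3/8$. Whether or not $p_0\leq\eps_0$, it now follows from
\eqref{eq:Taylor} that there are $s_1\in(0,1/\kappa)$ and $\eps_1\in(0,\kappa)$
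with $P_\zeta(s_1)\geq\eps_1\geq\eps_1k_{s_1\zeta}$ for all $\zeta\in\A_1$.
Lemma~\ref{Lem:comparison} gives
\[
   z_* \,\geq\, s_1+\frac1{\vartheta(s_1)-\eps_1}
   \,>\, s_1+\frac1{\vartheta(s_1)} \,=\, \frac1\kappa\,,
\]
as claimed.
\end{proof}

We collect the results of this section.

\begin{theorem}
\label{Thm:repulsive}
Let Assumption~\ref{Ass} hold with $u\geq0$. For $z>0$ the following statements
are equivalent:
\begin{itemize}
\item[{\rm(a)}] $z<z_*$;
\item[{\rm(b)}] $\mathcal S(z)<\infty$;
\item[{\rm(c)}] there is $C>0$ such that
$\int|\omega^{(2)}_\zeta(x,y)|\rmd y\leq C\zeta(x)$ for all $\zeta\in\A_z$ and
$x\in\R^d$;
\item[{\rm(d)}] assertions {\rm(i)} and {\rm(ii)} of Theorem~\ref{Thm:main}
hold for some $\eps,C>0$.
\end{itemize}
Moreover, $z_*\geq e/c_+$. If $\kappa>0$ then $z_*>1/\kappa$, and if $\kappa=0$
then $z_*=\infty$.
\end{theorem}

\begin{proof}
As $\mathcal S$ is nondecreasing, (a) implies (b). Proposition~\ref{Prop:Wiener}
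and Theorem~\ref{Thm:main} show that (b) implies (d). If (d) holds, then
\eqref{eq:main} gives (c), even with $z+\eps$ in place of $z$. By Schur's test and
\eqref{eq:klower}, (c) implies (b). Applied to $z+\eps$, this shows that (d)
implies (a). The lower bounds for $z_*$ follow from Theorem~\ref{Thm:main}\,(a),
Proposition~\ref{Prop:beyond}, and Lemma~\ref{Lem:comparison}, respectively.
\end{proof}

For repulsive potentials the question from the introduction is thereby answered:
the pair correlation function is analytic in $L^1$ precisely as long as it is
integrable, both properties being understood uniformly in external fields. In
particular, the analyticity of the pressure established in \cite{GJMPPS} extends
past the spectral threshold, it does not require exponential decay, and it is
stable under small perturbations from $\Vs$.

We close by stating what has not been proved. We have not quantified the gain
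$z_*-1/\kappa$. We do not claim that the homogeneous system has a phase
transition at $z_*$, since the structure factor might first diverge in an
inhomogeneous field. And for potentials with an attractive part the conditions of
Theorem~\ref{Thm:main} are only shown to be sufficient. We do not know whether
the restriction $z<\zcl$ can be removed, or whether \eqref{eq:envelope} can be
replaced by a bound for the structure factor.

\begin{thebibliography}{99}

\bibitem{AKV}
{\sc N.~Anari, F.~Koehler, and T.-D.~Vuong},
{\em Trickle-down in localization schemes and applications},
in Proc. 56th ACM Symposium on Theory of Computing, 2024.

\bibitem{BB}
{\sc C.~Bardos and S.~Benachour},
{\em Domaine d'analycit\'e des solutions de l'\'equation d'Euler dans un ouvert
de $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci., 4 (1977), pp.~647--687.

\bibitem{CE}
{\sc Y.~Chen and R.~Eldan},
{\em Localization schemes: a framework for proving mixing bounds for Markov
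chains}, arXiv:2203.04163.

\bibitem{FK}
{\sc C.~M.~Fortuin and P.~W.~Kasteleyn},
{\em On the random-cluster model I}, Physica, 57 (1972), pp.~536--564.

\bibitem{GJMPPS}
{\sc A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins, and
L.~Schiller},
{\em Uniqueness, analyticity and mixing for Gibbs point processes via spectral
gaps}, arXiv:2606.28009.

\bibitem{Ha1}
{\sc M.~Hanke},
{\em Fr\'echet differentiability of molecular distribution functions I.
$L^\infty$ analysis}, arXiv:1603.03899.

\bibitem{Ha2}
{\sc M.~Hanke},
{\em Fr\'echet differentiability of molecular distribution functions II.
The Ursell function}, arXiv preprint, March 2016.

\bibitem{Ha3}
{\sc M.~Hanke},
{\em Well-posedness of the iterative Boltzmann inversion}, arXiv:1709.10387.

\bibitem{He}
{\sc Q.~He},
{\em Analyticity for locally stable hard-core gases via recursion},
arXiv:2405.04451.

\bibitem{Hill}
{\sc T.~L.~Hill},
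{\em Molecular clusters in imperfect gases}, J. Chem. Phys., 23 (1955),
pp.~617--622.

\bibitem{KKO}
{\sc Yu.~Kondratiev, T.~Kuna, and N.~Ohlerich},
{\em Spectral gap for Glauber type dynamics for a special class of potentials},
Electron. J. Probab., 18 (2013).

\bibitem{KVZ}
{\sc A.~Kuchukova, S.~S.~Vempala, and D.~J.~Zhang},
{\em Sampling sphere packings with continuum Glauber dynamics},
arXiv:2601.18748.

\bibitem{Mee}
{\sc E.~Meeron},
{\em Bounds, successive approximations, and thermodynamic limits for
distribution functions, and the question of phase transitions for classical
systems with non-negative interactions}, Phys. Rev. Lett., 25 (1970),
pp.~152--155.

\bibitem{MP}
{\sc M.~Michelen and W.~Perkins},
{\em Analyticity for classical gasses via recursion}, Comm. Math. Phys., 399
(2023), pp.~367--388.

\bibitem{MP2}
{\sc M.~Michelen and W.~Perkins},
{\em Potential-weighted connective constants and uniqueness of Gibbs measures},
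arXiv:2109.01094.

\bibitem{PY}
{\sc A.~Procacci and S.~A.~Yuhjtman},
{\em Convergence of Mayer and virial expansions and the Penrose tree-graph
identity}, Lett. Math. Phys., 107 (2017), pp.~31--46.

\bibitem{Rue}
{\sc D.~Ruelle},
{\em Statistical Mechanics: Rigorous Results}, Benjamin, New York, 1969.

\bibitem{SS}
{\sc S.~Shao and K.~Shi},
{\em Coupling independence implies zero-freeness}, arXiv:2610.12456.

\bibitem{Sj}
{\sc J.~Sj\"ostrand},
{\em Wiener type algebras of pseudodifferential operators}, S\'eminaire sur les
\'Equations aux D\'eriv\'ees Partielles 1994--1995, \'Ecole Polytechnique,
Expos\'e IV.

\bibitem{Uel}
{\sc D.~Ueltschi},
{\em Cluster expansions and correlation functions}, Mosc. Math. J., 4 (2004),
pp.~511--522.

\end{thebibliography}

\end{document}
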